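\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\proof}{\noindent {\bf Proof}. \hspace{2mm}}
\newcommand{\prob}{\mathbb P}
\newcommand{\expec}{\mathbb E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Eb}{\mathbf E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\up}[1]{{\scriptscriptstyle (#1)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{A short proof of the limit law for distances\\ in random graphs with finite variance degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the configuration model on $N$ nodes with i.i.d.\ degrees distributed as $D$, where $\prob(D>x)\le cx^{1-\tau}$ for some $\tau>3$ and $\nu=\expec[D(D-1)]/\expec[D]>1$. Van der Hofstad, Hooghiemstra and Van Mieghem determined the law of the fluctuations of the distance between two connected nodes around $\log_\nu N$. We give a short proof of their theorem, in which the graph is never coupled to a branching process. Instead, each unpaired stub of a breadth-first search receives a weight, and a one-step computation shows that the product of the weights is nearly a martingale. The argument also gives an error term of order $N^{-\beta}$, for the conditional law as well as for the unconditional one.
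\end{abstract}

\section{Introduction}
In many large networks the degrees vary widely and typical nodes are only a few edges apart. The configuration model is the basic setting in which to study how the degrees govern the distances. For degrees with finite variance, Newman, Strogatz and Watts \cite{NSW} predicted that the typical distance grows like $\log_\nu N$, with $\nu$ the mean number of onward edges at the end of a random edge. Van der Hofstad, Hooghiemstra and Van Mieghem \cite{HHV} proved this, and showed that the fluctuations are of order one and are described by two branching process limits.

The theorem concerns neighborhoods of size about $\sqrt N$. At this size cycles appear, and most of the work in \cite{HHV} goes into keeping the neighborhoods close to branching processes in spite of them. The purpose of this paper is to show that this work can be avoided. Apart from textbook facts on generating functions and martingales, the proof below is self-contained.

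\subsection{Model definition}
Let $D_1,\ldots,D_N$, $N\ge3$, be independent copies of a random variable $D$ with $\prob(D=j)=f_j$, $j\ge0$. If their sum is odd, raise $D_N$ by one. Give $D_i$ stubs to node $i$, and form the edges by a uniformly random pairing of all stubs. Loops and multiple edges are kept. The pairing may be revealed one edge at a time, in any adaptive order: the partner of the selected stub is then uniform among the other unpaired stubs.

Throughout we assume that, for some $c>0$ and $\tau>3$,
\begin{equation}\label{ass}
\prob(D>x)\le c\,x^{1-\tau}\quad(x>0),\qquad\text{and}\qquad
\nu=\frac{\expec[D(D-1)]}{\mu}>1,\quad\text{where }\mu=\expec[D].
\end{equation}
The hopcount $H_N$ is the graph distance between nodes $1$ and $2$, with $H_N=\infty$ if no path joins them. Constants $C$ and the constants in $O(\cdot)$ depend only on the law of $D$, and $N$ is taken large.

\subsection{Main results}
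Put $a_N=\lfloor\log_\nu N\rfloor-\log_\nu N\in(-1,0]$.

\begin{theorem}[Fluctuations of the hopcount]\label{thm-main}
Under {\rm(\ref{ass})} there are integer-valued random variables $(R_a)_{a\in(-1,0]}$ and a constant $\beta>0$ such that, uniformly in $k\in\mathbb Z$,
\begin{equation}\label{main}
\prob\big(H_N-\lfloor\log_\nu N\rfloor=k\,\big|\,H_N<\infty\big)=\prob(R_{a_N}=k)+O(N^{-\beta}).
\end{equation}
\end{theorem}

To describe $R_a$, let $(\cZ_k)_{k\ge1}$ be the branching process in which $\cZ_1$ has the law of $D$ and all individuals reproduce according to
\[
g_j=(j+1)f_{j+1}/\mu,\qquad j\ge0.
\]
This law has mean $\nu$, so $\cZ_k/(\mu\nu^{k-1})$ is a non-negative martingale. Let $\cW$ be its limit, let $\cW^\up1,\cW^\up2$ be independent copies of $\cW$, and put $q=\prob(\cW>0)$ and $\kappa=\mu/(\nu-1)$.

\begin{theorem}[Identification of the limit]\label{thm-law}
Under {\rm(\ref{ass})} we have $q>0$, and Theorem {\rm\ref{thm-main}} holds with
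\begin{equation}\label{Ra}
\prob(R_a>k)=\expec\big[\exp\{-\kappa\nu^{a+k}\cW^\up1\cW^\up2\}\,\big|\,\cW^\up1\cW^\up2>0\big].
\end{equation}
Moreover, $\prob(H_N<\infty)=q^2+O(N^{-\beta})$ and, uniformly in $n\in\mathbb Z$,
\begin{equation}\label{tail}
\prob(H_N>n)=\Phi_N(n)+O(N^{-\beta}),\qquad
\Phi_N(n)=\expec\big[\exp\{-\kappa\nu^{n}\cW^\up1\cW^\up2/N\}\big].
\end{equation}
\end{theorem}

These are Theorems 1.1 and 1.4 of \cite{HHV}, with better error terms. There the error in (\ref{main}) is $o(1)$, and the error in (\ref{tail}) is $O((\log N)^{-\alpha})$ for every $\alpha>0$, for $n$ up to a little beyond $\log_\nu N$. The separate theorem of \cite{HHV} on component sizes is neither used nor reproved here.

\subsection{Methodology and heuristics}
Reveal the ball of radius $r$ around node $1$, which leaves about $\cZ^\up1_{r+1}$ unpaired stubs on its boundary. Then search to depth $s$ from node $2$. This takes about $\cZ^\up2_1+\cdots+\cZ^\up2_s$ steps, and $H_N>r+s$ exactly when none of them meets the first ball. Since there are about $\mu N$ stubs, we expect this to have conditional probability close to
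\[
\exp\Big\{-\frac{\cZ^\up1_{r+1}(\cZ^\up2_1+\cdots+\cZ^\up2_s)}{\mu N}\Big\}\approx\exp\{-\kappa\nu^{r+s}\cW^\up1\cW^\up2/N\}.
\]
This picture is the one in \cite{HHV}.

The expression on the left is exponential in the size of each search separately. So we need only generating functions of the searches, and for a branching process these are products over the living individuals. We evaluate the same product along the search in the graph. One step changes its expectation by at most a small power of $N$ times the distance of a single factor from $1$. A step that closes a cycle just deletes one more factor and needs no repair. To add up the errors it is enough to have an upper bound on the mean size of each level. The resulting estimate, Proposition \ref{prop-key}, handles growth, cycles and the meeting of the two balls at once.

\subsection{Related work}
The proof in \cite{HHV} couples each neighborhood to a branching process with the empirical offspring law, and controls the discrepancy by an induction over generations, with variance bounds and stochastic domination. It then couples this process to $\cZ$, and estimates the meeting probability by a separate recursion. We retain from \cite{HHV} the two-sided exploration, which goes back at least to \cite{BdlV}, and the weighted $\ell^1$ comparison of degree distributions in Lemma \ref{lem-step}.

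Later proofs in related models also rest on couplings. Van den Esker, van der Hofstad and Hooghiemstra \cite{EHH} treat graphs with independent edges. Barbour and Reinert \cite{BR11,BR13} combine branching process couplings with Poisson approximation, for intersection graphs and for epidemics. The closest work is that of van der Hoorn and Olvera-Cravioto \cite{HO} on the directed configuration model. They remove the intermediate branching process by a coupling in the Kantorovich--Rubinstein metric. Our Lemma \ref{lem-step} is an input of the same kind, but we need no coupling theorem and no separate estimate for the meeting of the balls. The first-order statement that $H_N/\log_\nu N\to1$ for connected pairs is reproved in \cite{Hof}, without the fluctuations.

Products over the individuals of a branching process are classical martingales; see Neveu \cite{Nev} and Biggins and Kyprianou \cite{BK}. Adding up one-step errors in the expectation of a test function is Lindeberg's replacement method. Generating function recursions for distances were derived non-rigorously by Nitzan, Katzav, K\"uhn and Biham \cite{NKKB}. The contribution of the present paper is to run such a product on the graph itself, which to our knowledge has not been done for this problem.

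\subsection{Organization of the paper}
Section \ref{sec-BP} collects what we need about $\cZ$. Section \ref{sec-search} defines the search and proves the product estimate. Section \ref{sec-proof} derives the two theorems. A routine lemma on the degrees is proved in the appendix.

\section{Review of branching process estimates}\label{sec-BP}
Fix $\gamma\in(0,1]$ with $\gamma<\tau-3$. Then $\expec[D^{2+\gamma}]<\infty$, so that
\begin{equation}\label{trunc}
\expec[D^2;D>K]\le CK^{-\gamma},\qquad K\ge1.
\end{equation}
We write $\Pb_d,\Eb_d$ for the branching process started from $\cZ_1=d$, and put
\[
\cT_k=\cZ_1+\cdots+\cZ_k,\qquad G(u)=\sum_{j\ge0} g_ju^j,
\]
with $\cT_0=0$ and $0^0=1$. We use the following standard fact \cite[Chapter I]{AN}. Since $\nu>1$, the function $G$ has a unique fixed point $\xi$ in $[0,1)$, it satisfies $G'(\xi)<1$, and the iterates $G_k(u)$ converge to $\xi$ for each $u\in[0,1)$. The convergence is therefore geometric.

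Estimates like the next ones are well known (compare \cite{Asm}). We include the proof for completeness.

\begin{lemma}[Rates for the branching process]\label{lem-BP}
We have $q>0$, and there is $\sigma\in(0,1)$ such that, for $k\ge0$ and $x\ge1$,
\begin{align}
\expec\big|\cZ_{k+1}-\mu\nu^{k}\cW\big|+\expec\big|\cT_k-\kappa\nu^k\cW\big|&\le C\nu^{(1-\sigma)k},\label{BP1}\\
\prob(\cZ_{k+1}>0)&\le q+C\nu^{-\sigma k},\label{BP2}\\
\expec\big[\exp\{-x\cW^\up1\cW^\up2\}\big]&\le 1-q^2+Cx^{-\sigma/3}.\label{BP3}
\end{align}
\end{lemma}

\proof Let $X,X_1,\ldots,X_z$ be i.i.d.\ with law $g$. Splitting each variable at $K=\sqrt z$ and using (\ref{trunc}),
\[
\expec\Big|\sum_{i=1}^z(X_i-\nu)\Big|\le\sqrt{zK\nu}+2z\,\expec[X;X>K]\le Cz^{1-\gamma/4}.
\]
By Jensen's inequality, $\expec|\cZ_{k+1}-\nu\cZ_k|\le C\nu^{(1-\gamma/4)k}$. Thus the increments of the martingale $\cZ_k/(\mu\nu^{k-1})$ have $L^1$-norm $O(\nu^{-\gamma k/4})$. Summing them bounds the first term of (\ref{BP1}), for any $\sigma\le\gamma/4$, and summing that bound over the generations gives the second. In particular $\expec[\cW]=1$, so $q>0$. The same argument gives $\Eb_1[\cW]>0$, so $u_0=\Eb_1[e^{-\cW}]<1$.

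For $u\in\{0,u_0\}$ and $\sigma$ small enough,
\[
\expec[u^{\cZ_{k+1}}]=\expec[G_k(u)^D]=\expec[\xi^D]+O(\nu^{-\sigma k}).
\]
For $u=u_0$ the left side equals $\expec[e^{-\nu^k\cW}]$, by the branching property. Letting $k\to\infty$ shows that $\expec[\xi^D]=1-q$, and the case $u=0$ is then (\ref{BP2}). We also obtain $\expec[e^{-\nu^k\cW};\cW>0]\le C\nu^{-\sigma k}$, whence $\prob(0<\cW\le y)\le Cy^\sigma$ for $0<y\le1$. This gives (\ref{BP3}), because its left side is at most $1-q^2+2\prob(0<\cW\le x^{-1/3})+\exp\{-x^{1/3}\}$. \qed

\section{Graph construction and the product estimate}\label{sec-search}
Let $N_j$ be the number of nodes of degree $j$, and set
\[
\Delta=\sum_{j\ge1}j^2\,\big|N_j/N-f_j\big|,\qquad \eps=N^{-\gamma/16},\qquad m=\lceil N^{2/3}\rceil .
\]
We write $\prob_N,\expec_N$ for probability and expectation given the degrees.

\subsection{Revealing one edge}
While revealing the pairing we keep a set of {\it visited} nodes, which includes every node that has a paired stub. An unpaired stub of a visited node is {\it free}.

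\begin{lemma}[One step]\label{lem-step}
We have $\prob(\Delta>\eps)=O(\eps)$. Suppose that $\Delta\le\eps$ and that at most $2m+2$ nodes are visited. Then there are $O(\eps N)$ free stubs, and when the partner of one of them is revealed,
\begin{itemize}
\item[{\rm(i)}] each other unpaired stub is chosen with probability $(1+O(\eps))/(\mu N)$;
\item[{\rm(ii)}] the probabilities $\pi_j$ of reaching an unvisited node of degree $j+1$ satisfy $\sum_jj|\pi_j-g_j|=O(\eps)$.
\end{itemize}
\end{lemma}

The proof is a truncation of the degrees, and is given in the appendix.

\subsection{The search}
Let $i$ be a visited node with no paired stubs, let $A$ be the set of free stubs of all other nodes, and let $r\ge0$. The {\it search from $i$ to depth $r$} begins by giving level $1$ to the stubs of $i$. Each step takes a free stub of lowest level $k$, provided that $k\le r$, and reveals its partner. Stubs in $A$ have no level and are never taken. There are three cases.
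\begin{enumerate}
\item The partner lies on an unvisited node. That node becomes visited, and its other stubs get level $k+1$.
\item The partner is a free stub outside $A$, necessarily of level at least $k$. No new stub gets a level.
\item The partner lies in $A$. We call this a {\it hit}, and the search stops.
\end{enumerate}
The search is {\it complete} if, within $m$ steps and without a hit, it runs out of free stubs of level at most $r$. Call this event $\cC$. If it is not complete and has had no hit after $m$ steps, then it is {\it abandoned}. Let $U$ be the number of free stubs of level $r+1$ when the search stops.

This is breadth-first search. A stub of level $k$ lies on a node joined to $i$ by a path of $k-1$ edges, and a complete search reaches every node within distance $r$ of $i$.

\subsection{The product estimate}
\begin{prop}[Generating function of a search]\label{prop-key}
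Fix degrees with $\Delta\le\eps$ and a starting position with at most $m+2$ visited nodes. Consider the search from a node of degree $d$ to depth $r\le\frac35\log_\nu N$, and put $p=|A|/(\mu N)$. Then $\expec_N[U]\le Cd\nu^r$, the search is abandoned with probability $O(\eps d)$, and, for all $\theta\in[0,1]$,
\begin{equation}\label{key}
\Big|\expec_N\big[\theta^U;\,\cC\big]-\Eb_d\big[\theta^{\cZ_{r+1}}e^{-p\cT_r}\big]\Big|\le C\eps d\,\big(1+r\nu^r(1-\theta+p)\big).
\end{equation}
\end{prop}

\proof Each step visits at most one new node, so Lemma \ref{lem-step} applies at every step. In particular $p=O(\eps)$.

Let $Z_k$ be the number of stubs that ever get level $k$. There are at most $Z_k$ steps at level $k$. By Lemma \ref{lem-step}(ii), each of them creates, in conditional mean, at most $\nu+C\eps$ stubs of level $k+1$. Since $\eps\log N\to0$,
\begin{equation}\label{mean}
\expec_N[Z_k]\le d(\nu+C\eps)^{k-1}\le Cd\nu^{k-1},\qquad 1\le k\le r+1.
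\end{equation}
This bounds $\expec_N[U]$. By Markov's inequality, the search is abandoned with probability at most $Cd\nu^r/m\le CdN^{-1/15}\le C\eps d$.

Give each stub of level $k$ the weight $w_k\in[0,1]$, where
\[
w_{r+1}=\theta,\qquad w_k=e^{-p}G(w_{k+1})\quad(1\le k\le r).
\]
By the branching property, $w_1^d=\Eb_d[\theta^{\cZ_{r+1}}e^{-p\cT_r}]$. Also $1-w_k\le p+\nu(1-w_{k+1})$, so that
\begin{equation}\label{xk}
1-w_k\le Cx_k\quad(1\le k\le r+1),\qquad\text{where}\quad x_k=\nu^{r-k}(1-\theta+p).
\end{equation}
Let $M_t$ be the product of the weights of the free stubs outside $A$ after $t$ steps, with $M_t=0$ if a hit has occurred. It is kept constant once the search stops. Then $0\le M_t\le1$ and $M_0=w_1^d$. Unless the search is abandoned, $M_m=\theta^U{\bf 1}_{\cC}$.

Condition on the history $\cF_t$ of the first $t$ steps, and suppose that the next step takes a stub of level $k\le r$. Write $M_t=w_kQ$, where $Q$ is the product of the other weights. We compute $Q-M_{t+1}$ in the three cases.
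\begin{enumerate}
\item With probability $\pi_j$ the step creates $j$ stubs of level $k+1$, and $Q-M_{t+1}=Q(1-w_{k+1}^j)$.
\item With probability $O(\eps)$ the partner has a level $l\ge k$. Then $Q=w_lM_{t+1}$, and therefore $|Q-M_{t+1}|\le1-w_l\le Cx_k$.
\item With probability $p(1+O(\eps))$ there is a hit, and $Q-M_{t+1}=Q$.
\end{enumerate}
We have $p\le x_k$ and $1-w_{k+1}^j\le j(1-w_{k+1})\le Cjx_k$. So Lemma \ref{lem-step}(ii) lets us replace $\pi_j$ by $g_j$, and
\[
\expec_N[Q-M_{t+1}\mid\cF_t]=Q\big(1-G(w_{k+1})+p\big)+O(\eps x_k).
\]
On the other hand, as $p=O(\eps)$ and $p+1-G(w_{k+1})=O(x_k)$,
\[
Q-M_t=Q\big(1-e^{-p}G(w_{k+1})\big)=Q\big(1-G(w_{k+1})+p\big)+O(\eps x_k).
\]
Subtracting, a step at level $k$ has $\expec_N[M_{t+1}-M_t\mid\cF_t]=O(\eps x_k)$. Summing over the steps and using (\ref{mean}),
\[
\big|\expec_N[M_m]-M_0\big|\le C\eps\sum_{k=1}^rx_k\,\expec_N[Z_k]\le C\eps d\,r\nu^r(1-\theta+p).
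\]
Adding the probability of abandoning the search gives (\ref{key}). \qed

\section{Proof of Theorems \ref{thm-main} and \ref{thm-law}}\label{sec-proof}
There are four steps. We express the hopcount through two searches, apply Proposition \ref{prop-key} to each, pass to the martingale limits, and condition on $H_N<\infty$. Put $\eta=\min\{\gamma/32,\sigma/4\}$. The constant $\beta>0$ may decrease from line to line.

\medskip
\noindent{\bf Step 1: Two searches.}
Let $0\le n\le(1+\eta)\log_\nu N$, and put $r=\lfloor n/2\rfloor$ and $s=\lceil n/2\rceil$. Both are at most $\frac35\log_\nu N$. Start with nodes $1$ and $2$ visited and no stubs paired, and search from node $1$ to depth $r$. Here $A$ consists of the $D_2$ stubs of node $2$. If this search is complete, then search from node $2$ to depth $s$. Now $A$ consists of the stubs of level $r+1$ left free by the first search. Write $\cC_1,U_1$ and $\cC_2,U_2$ for the outcomes.

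A hit in either search produces a path from $1$ to $2$ with at most $r+s$ edges. If both searches are complete, then the ball of radius $r$ around $1$ and the ball of radius $s$ around $2$ are disjoint. If in addition $U_i=0$, then the ball around $i$ is a whole component. Hence, when no search is abandoned,
\begin{equation}\label{events}
H_N>n\iff\cC_1\cap\cC_2\text{ occurs},\qquad\quad n<H_N<\infty\ \Longrightarrow\ U_1U_2>0.
\end{equation}
The probability that $\Delta>\eps$ or that a search is abandoned is $O(\eps)$.

\medskip
\noindent{\bf Step 2: The product estimate, twice.}
Given the degrees, let $\cZ^\up1$ and $\cZ^\up2$ be branching processes with $\cZ_1^\up i=D_i$, independent of each other and of the pairing. Unconditionally they are independent copies of $\cZ$. Put
\[
\Theta=\exp\{-\cT_s^\up2/(\mu N)\},\qquad \Lambda=\cZ^\up1_{r+1}\cT^\up2_s+\cT^\up1_r\cZ^\up2_1 .
\]
Suppose that $\Delta\le\eps$. Apply (\ref{key}) to the second search, with $\theta=1$ and $p=U_1/(\mu N)$, and average over the first search. Since $\expec_N[U_1]\le CD_1\nu^r$,
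\[
\prob_N(\cC_1\cap\cC_2)=\expec_N\big[\Theta^{U_1};\,\cC_1\big]+O\big(\eps D_2+\eps D_1D_2\,n\nu^n/N\big).
\]
Next condition on $\cZ^\up2$, and apply (\ref{key}) to the first search, with $\theta=\Theta$ and $p=D_2/(\mu N)$. Since $\expec_N[1-\Theta+p]\le CD_2\nu^s/N$,
\[
\expec_N\big[\Theta^{U_1};\,\cC_1\big]=\expec_N\big[e^{-\Lambda/(\mu N)}\big]+O\big(\eps D_1+\eps D_1D_2\,n\nu^n/N\big).
\]
Averaging over the degrees and using (\ref{events}), we arrive at
\begin{equation}\label{step2}
\prob(H_N>n)=\expec\big[e^{-\Lambda/(\mu N)}\big]+O\big(\eps+\eps n\nu^n/N\big).
\end{equation}

\medskip
\noindent{\bf Step 3: Passing to the martingale limits.}
Let $\cW^\up i$ be the limit belonging to $\cZ^\up i$. By (\ref{BP1}) and independence,
\[
\expec\big|\Lambda-\mu\kappa\nu^n\cW^\up1\cW^\up2\big|\le C\big(\nu^{(1-\sigma)r+s}+\nu^{r+(1-\sigma)s}+\nu^r\big)\le C\nu^{(1-\sigma/2)n}.
\]
As $e^{-x}$ is $1$-Lipschitz on $[0,\infty)$ and $\nu^n\le N^{1+\eta}$, (\ref{step2}) gives
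\begin{equation}\label{step3}
\big|\prob(H_N>n)-\Phi_N(n)\big|\le C\big(\eps N^\eta\log N+N^{\eta-\sigma/2}\big)=O(N^{-\beta}).
\end{equation}
This is (\ref{tail}) for $0\le n\le n^*=\lfloor(1+\eta)\log_\nu N\rfloor$. For $n<0$, (\ref{tail}) follows from the bound
\begin{equation}\label{small}
1-\Phi_N(n)\le\kappa\nu^n/N,\qquad n\in\mathbb Z.
\end{equation}

\medskip
\noindent{\bf Step 4: Conditioning on being connected.}
Run the two searches with $r=s=\lfloor\eta\log_\nu N\rfloor$, and suppose that $\Delta\le\eps$. Subtract (\ref{key}) with $\theta=0$ from (\ref{key}) with $\theta=1$. This shows that, given its starting position, the search from node $i$ is complete with $U_i>0$ with probability at most
\[
\Pb_{D_i}(\cZ_{r+1}>0)+C\eps D_i\,r\nu^r .
\]
We apply this to the second search and then to the first, and average over the degrees. With (\ref{events}) we get
\[
\prob(H_N<\infty)\le\prob(H_N\le2r)+\prob(\cZ_{r+1}>0)^2+O(\eps r\nu^r)\le q^2+O(N^{-\beta}),
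\]
where the last inequality uses (\ref{step3}), (\ref{small}) and (\ref{BP2}). Therefore, for $n\ge n^*$,
\[
1-q^2-O(N^{-\beta})\le\prob(H_N=\infty)\le\prob(H_N>n)\le\prob(H_N>n^*)\le1-q^2+O(N^{-\beta}),
\]
by (\ref{step3}) and (\ref{BP3}). Likewise $1-q^2\le\Phi_N(n)\le\Phi_N(n^*)\le1-q^2+O(N^{-\beta})$. This proves (\ref{tail}) for the remaining $n$, and also that $\prob(H_N<\infty)=q^2+O(N^{-\beta})$.

Since $q>0$, we conclude that, uniformly in $n\in\mathbb Z$,
\begin{align*}
\prob(H_N>n\mid H_N<\infty)&=\frac{\Phi_N(n)-(1-q^2)}{q^2}+O(N^{-\beta})\\
&=\expec\big[\exp\{-\kappa\nu^n\cW^\up1\cW^\up2/N\}\,\big|\,\cW^\up1\cW^\up2>0\big]+O(N^{-\beta}).
\end{align*}
The right side of (\ref{Ra}) decreases from $1$ to $0$ as $k$ runs through $\mathbb Z$, so it defines a law on $\mathbb Z$. For $n=\lfloor\log_\nu N\rfloor+k$ we have $\nu^n/N=\nu^{a_N+k}$, and the last conditional expectation is $\prob(R_{a_N}>k)$. Taking differences in $k$ gives (\ref{main}). \qed

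\appendix
\section{Appendix: Proof of Lemma \ref{lem-step}}
Let $K=N^{1/8}$. Before the parity correction $N_j$ is binomial, so $\expec|N_j/N-f_j|\le\min\{N^{-1/2},2f_j\}$. The correction changes $\Delta$ by an amount of mean at most $2\expec[(D+1)^2]/N$. Hence, by (\ref{trunc}),
\[
\expec[\Delta]\le K^3N^{-1/2}+2\,\expec[D^2;D>K]+O(1/N)=O(\eps^2),
\]
and Markov's inequality gives $\prob(\Delta>\eps)=O(\eps)$.

Now let $\Delta\le\eps$, and let the set $V$ of visited nodes have at most $2m+2$ elements. Separating the degrees above and below $K$,
\begin{equation}\label{visited}
\frac1N\sum_{v\in V}D_v^2\le\frac{|V|K^2}{N}+\Delta+\expec[D^2;D>K]=O(\eps).
\end{equation}
So there are $O(\eps N)$ stubs that are free or paired. The total number of stubs is within $\Delta N$ of $\mu N$. The number of possible partners is therefore $\ell=\mu N(1+O(\eps))$, which proves (i).

Let $N_j'$ be the number of unvisited nodes of degree $j$. By (\ref{visited}), $\sum_jj^2|N_j'/N-f_j|=O(\eps)$. Since $\pi_j=(j+1)N'_{j+1}/\ell$,
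\[
\sum_jj|\pi_j-g_j|\le\frac N\ell\sum_j(j+1)^2\Big|\frac{N'_{j+1}}N-f_{j+1}\Big|+\nu\Big|\frac{\mu N}{\ell}-1\Big|=O(\eps),
\]
which proves (ii). \qed

\end{document}
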